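\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\scri{\mathcal{I}}
\def\tg{\tilde g}
\def\tn{\tilde\nabla}
\def\hn{\hat\nabla}
\def\hD{\hat D}
\def\TR{\mathbb{T}_{\mathbb{R}}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Penrose's quasi-local mass at an arbitrary time-like infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelly proved that Penrose's angular momentum twistor is Hermitian and non-negative at anti-de Sitter infinity when infinity is conformally flat, and Chru\'sciel and Wutte extended positivity to conformally static infinity. We prove both properties with no condition on the conformal metric of infinity. On a spherical cut the twistor space is always four-dimensional, and the angular momentum twistor has rank $4$, $3$ or $0$. Rank $0$ characterises anti-de Sitter space, while rank $3$ is attained by smooth vacuum waves on $\mathbb{R}^3$. Kelly's determinant mass extends to all spherical cuts and is positive exactly when the rank is $4$.
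\end{abstract}

\section{The Angular Momentum Twistor of an Arbitrary Cut}

We start from the definition of Ashtekar and Magnon \cite{am}, in the form used by Kelly \cite{k}, but leave out its boundary condition. The signature is $(-+++)$ and the cosmological constant is scaled to $-3$. An oriented, time-oriented space-time with metric $g$ and a spin structure is \emph{asymptotically locally anti-de Sitter} if it is the interior of a manifold $M$ with boundary $\scri$, and
\begin{enumerate}
\item $\tg=\Omega^2g$ extends to a smooth Lorentzian metric on $M$, where $\Omega$ is smooth, positive in the interior, and has $\Omega=0$, $d\Omega\neq0$ on $\scri$;
\item $R_{ab}-\frac12Rg_{ab}-3g_{ab}=8\pi GT_{ab}$, with $\Omega^{-4}T_a{}^b$ smooth on $M$.
\end{enumerate}
A \emph{cut} is a closed connected space-like surface $C\subset\scri$, and $u$ is its future unit normal in $\scri$. The field equations have the following standard consequences \cite{fg,pr}.
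\begin{itemize}
\item[(i)] $\scri$ is time-like. For any representative $h$ of its conformal metric, one can choose $\Omega=x$ near $C$ so that
\begin{equation}\label{fg}
\tg=dx^2+h_x,\qquad h_x=h+O(x^2).
\end{equation}
In particular $\scri$ is totally geodesic.
\item[(ii)] The Weyl tensor $\tilde\cC$ of $\tg$ vanishes on $\scri$, so $x^{-1}\tilde\cC_{abcd}$ has a limit $w_{abcd}$ there.
\end{itemize}

Near $C$ we use $\tg$-orthonormal frames $\tilde e_a$ with $\tilde e_3=\partial_x$ and with $\tilde e_0=u$ on $C$. Physical tensors are referred to $e_a=x\tilde e_a$. The index ranges are $i,j,k,l\in\{0,1,2\}$, $p,q\in\{1,2,3\}$ and $\mu,\nu\in\{1,2\}$, and repeated indices are summed. The electric and magnetic parts
\[
E_{ij}=w_{i3j3},\qquad B_{ij}=\tfrac12\epsilon_i{}^{kl}w_{klj3}
\]
are symmetric and trace-free, and $B$ is a constant multiple of the Cotton--York tensor of $h$. For a vector field $\xi$ along $C$ and tangent to $\scri$, the Ashtekar--Magnon charge is the conformal invariant
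\begin{equation}\label{Q}
Q_\xi[C]=-\frac1{8\pi G}\oint_CE(u,\xi)\,dS .
\end{equation}
In vacuum $E=-\frac32h^{(3)}$, where $h^{(3)}$ is the coefficient of $x^3$ in $h_x$, so (\ref{Q}) is also the holographic charge.

Kelly assumed $B\equiv0$. Then $\scri$ is conformally flat and reflects gravitational radiation, and the charges of its ten conformal Killing fields make up Penrose's angular momentum twistor \cite{p}. Kelly showed that this is Hermitian and non-negative. The resulting inequalities and their borderline cases were studied in \cite{m,cmt,hz}. Cheng and Skenderis \cite{cs} asked for which other boundaries Witten's argument gives a positive charge, and Rallabhandi \cite{r1} treated cross-sections with parallel or Killing spinors.

The closest result is that of Chru\'sciel and Wutte \cite{cw}. Building on \cite{cs}, they obtained equation (\ref{tw}) below as the condition for Witten's boundary integral to be finite. They solved it on the static spherical and toroidal cuts of a conformally static $\scri$ and deduced positivity there; they also noted positivity of one charge for the boundaries of Siklos waves. For positive cosmological constant, Szabados and Tod \cite{st} had already obtained a positive mass from two-surface twistors at infinity.

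Here $h$ is unrestricted, so $\scri$ need have no symmetry and radiation may cross it. We prove Hermiticity and positivity on every cut (Theorem \ref{pos}), determine which ranks occur (Theorems \ref{rig} and \ref{ex}), and construct a mass (Theorem \ref{mass}).

\medskip

The calculations are shortest with real four-component spinors. Clifford multiplication satisfies $\gamma(X)^2=g(X,X)$, and $\gamma_a=\gamma(e_a)$. Spinors of $g$ and $\tg$ are identified through the frames, so that $\tilde\gamma(X)=x\gamma(X)$. There is a parallel symplectic form $(\ ,\ )$ for which every $\gamma(X)$ is skew. We fix its sign by making
\[
\la\psi,\chi\ra=(\psi,\gamma_0\chi)
\]
positive definite. For this inner product the $\gamma_p$ are symmetric and $\gamma_0$ is skew. A spinor $\psi\ne0$ defines a future null vector $\xi(\psi)$ by $\xi_a=-(\psi,\gamma_a\psi)$, and
\begin{equation}\label{xi}
\xi^0=|\psi|^2,\qquad \xi^p=\la\psi,\gamma_0\gamma_p\psi\ra,\qquad \gamma(\xi)\psi=0 .
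\end{equation}

Let $S_\pm$ be the $\pm1$ eigenbundles of $\gamma_3$. They have rank two, are orthogonal for $\la\ ,\ \ra$, and are exchanged by each $\gamma_j$. The form $(\ ,\ )$ vanishes on each of them. By (\ref{fg}) they are $\tn$-parallel along $\scri$. For $\omega\in S_+$ on $\scri$, the vector $\xi(\omega)=\xi^a\tilde e_a$ is tangent to $\scri$.

A \emph{real twistor} of $C$ is a section $\omega$ of $S_+|_C$ such that, for some section $\pi$ of $S_-|_C$,
\begin{equation}\label{tw}
\tn_X\omega+\tilde\gamma(X)\pi=0\qquad\text{for all }X\in TC .
\end{equation}
Write $\TR$ for the space of solutions. The equation is conformally invariant: if $h$ is multiplied by $\Theta^2$, then $\omega$ is multiplied by $\Theta^{1/2}$ and $\xi(\omega)$ is unchanged. In general $\xi(\omega)$ is not the restriction of a conformal Killing field, and its charge is not conserved.

\begin{lemma}\label{dim}
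If $C$ is a sphere, then $\dim\TR=4$. The map $\omega\mapsto(\omega,\pi)$ is an isomorphism onto $S_+\oplus S_-$ at each point, and each non-zero $\omega\in\TR$ has exactly one zero, which is non-degenerate. If $C$ is a torus, then $\dim\TR\le2$. In higher genus $\TR=0$.
\end{lemma}

\begin{proof}
The operator $I=\gamma_2\gamma_1$ makes $S_+|_C$ a complex line bundle. Multiplication of $\omega$ by $e^{\vartheta I}$ rotates the part of $\xi(\omega)$ tangent to $C$ through $2\vartheta$. So the square of this bundle is $TC$, and its degree is $1-\mathsf g$, where $\mathsf g$ is the genus. Eliminating $\pi$ from (\ref{tw}) gives $\gamma_1\tn_1\omega=\gamma_2\tn_2\omega$, that is,
\[
\tn_1\omega+I\tn_2\omega=0 .
\]
This is a real-linear Cauchy--Riemann equation, locally $\bar\partial f+af+\sigma\bar f=0$. The coefficient $\sigma$ is proportional to the shear of $C$ in $\scri$, which vanishes on the static cuts of \cite{cw}.

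We use two facts about such an equation on a line bundle of degree $d$ \cite[Theorems C.1.10 and 2.3.5]{ms}. Its real index is $2(d+1-\mathsf g)$. By the similarity principle, a non-zero solution has isolated zeros of finite positive order, and their orders add up to $d$.

Thus there is no non-zero solution if $\mathsf g\ge2$. If $\mathsf g=1$, a solution is determined by its value at a point. If $\mathsf g=0$, the index gives $\dim\TR\ge4$, and a non-zero solution has a single zero, of order one. There $\tn\omega\neq0$, so $\pi\neq0$ and the zero is non-degenerate by (\ref{tw}). Evaluation of $(\omega,\pi)$ at any point is therefore injective, and hence bijective.
\end{proof}

To compare with Penrose's construction, complexify and let $\omega^A$ be the unprimed two-component part of $\omega$. Since $\gamma_3$ exchanges primed and unprimed spinors, $\omega\mapsto\omega^A$ is a parallel isomorphism from $S_+\otimes\mathbb{C}$ onto the unprimed spinors. After a constant rescaling of $\pi$, it turns (\ref{tw}) into
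\[
X^{BB'}\tn_{BB'}\omega^A=-iX^{AA'}\pi_{A'},\qquad X\in TC,
\]
which is the two-surface twistor equation. So Penrose's twistor space is $\TR\otimes\mathbb{C}$. We write $Z\mapsto Z^*$ for its conjugation.

For $\omega\in\TR$ and $\xi=\xi(\omega)$ we have
\begin{equation}\label{biv}
(\omega,\gamma^i\gamma^j\omega)=0,\qquad(\omega,\gamma^3\gamma^j\omega)=\xi^j .
\end{equation}
Hence $\omega^A\omega^B\epsilon^{A'B'}$ is a constant multiple of the anti-self-dual part of $\tilde e_3\wedge\xi$. Penrose's integrand is the contraction of this bivector with the rescaled Weyl tensor and the surface element. With Kelly's normalisation and a suitable orientation, the angular momentum twistor is therefore the symmetric complex-bilinear form determined by
\begin{equation}\label{A}
A(\omega,\omega)=-\frac1{8\pi G}\oint_C(E+iB)\big(u,\xi(\omega)\big)\,dS,\qquad\omega\in\TR .
\end{equation}

In \cite{k} the infinity twistor enters through the map $Z^\alpha\mapsto 2I^{\alpha\beta}\bar Z_\beta$. This combines complex conjugation with multiplication by the normal of $\scri$, and up to normalisation it is $Z\mapsto Z^*$. Kelly's two conclusions thus say that $A(Z,Z^*)$ is Hermitian and non-negative. Equivalently, \emph{$A$ is real and non-negative on $\TR$}. In this form they make sense on every cut.

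\section{A positive energy theorem}

We use the supercovariant Witten argument of Gibbons, Hawking, Horowitz and Perry \cite{ghhp}. The connection
\[
\hn_X=\nabla_X+\tfrac12\gamma(X)
\]
preserves $(\ ,\ )$ and has curvature
\[
\cR(e_a,e_b)=\tfrac14W_{abcd}\gamma^c\gamma^d,\qquad W_{abcd}=R_{abcd}+g_{ac}g_{bd}-g_{ad}g_{bc}.
\]
The tensor $W$ vanishes in anti-de Sitter space. In general it is the Weyl tensor $\cC$ of $g$ plus terms linear in $T$, so its frame components satisfy
\begin{equation}\label{W}
W_{abcd}=x^3w_{abcd}+O(x^4).
\end{equation}

On a space-like hypersurface $\Sigma$ with future unit normal $e_0$, put $\hD=\gamma_p\hn_p$. Every spinor field on $\Sigma$ satisfies the Witten identity (\cite{ghhp}; see also \cite[(II.4)]{cw})
\begin{equation}\label{wit}
\begin{split}
\dv U&=|\hn\psi|^2-|\hD\psi|^2+4\pi G\,T\big(e_0,\xi(\psi)\big),\\
U_p&=-\sum_{q\neq p}\la\psi,\gamma_p\gamma_q\hn_q\psi\ra .
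\end{split}
\end{equation}
Here and below $\hn\psi$ contains only derivatives along $\Sigma$.

We say that $\Sigma$ \emph{spans} $C$ if
\begin{enumerate}
\item $\Sigma$ is connected and metrically complete, with compact and possibly empty boundary $\cH$;
\item one end of $\Sigma$ extends to a smooth $\tg$-space-like hypersurface with boundary $C$;
\item each component of $\cH$ is weakly future or past outer trapped. That is, with $e_3$ the unit normal of $\cH$ pointing into $\Sigma$, we have $\theta:=\dv_{\cH}(e_3+\varepsilon e_0)\le0$ for a locally constant sign $\varepsilon$.
\end{enumerate}
Nothing further is required of any other ends. Twistors on $C$ are taken with the spin structure of the space-time, which matters only if $C$ is a torus.

\begin{theorem}\label{pos}
On every cut $C$ of an asymptotically locally anti-de Sitter space-time, $A(Z,Z^*)$ is Hermitian:
\begin{equation}\label{herm}
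\oint_CB\big(u,\xi(\omega)\big)\,dS=0\qquad\text{for all }\omega\in\TR .
\end{equation}
If the dominant energy condition holds and some $\Sigma$ spans $C$, then $A(Z,Z^*)$ is non-negative:
\begin{equation}\label{main}
A(\omega,\omega)=Q_{\xi(\omega)}[C]\ge0\qquad\text{for all }\omega\in\TR .
\end{equation}
\end{theorem}

The proof takes up the rest of this section.

\medskip\noindent\emph{The spinor near infinity.}
Let $\Sigma_0=C\times(0,x_0)$ be the hypersurface swept out by the $x$-geodesics from $C$. For $X$ tangent to the level sets of $x$, the conformal change of the spin connection gives
\begin{equation}\label{conn}
\hn_{\partial_x}=\tn_{\partial_x}+\frac1{2x}\gamma_3,\qquad
\hn_X=\tn_X+\frac1{2x}\tilde\gamma(X)(1-\gamma_3).
\end{equation}
Given $\omega\in\TR$, extend $\omega$, $\pi$ and the frame $\tilde e_a$ to $\Sigma_0$ by $\tn$-parallel transport in $x$. Set
\begin{equation}\label{psi0}
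\psi_0=x^{-1/2}\omega+x^{1/2}\pi .
\end{equation}
Then $\hn_{\partial_x}\psi_0=0$ exactly. Let $X_\mu$ be the $x$-independent extension of $\tilde e_\mu|_C$, so that $X_\mu=\tilde e_\mu+O(x^2)$ by (\ref{fg}). Put $\Psi_\mu=\hn_{X_\mu}\psi_0$.

\begin{lemma}\label{exp}
In the parallel frame, $\Psi_\mu=x^{1/2}\rho_\mu+x^{3/2}\kappa_\mu+O(x^{5/2})$, where
\[
\gamma_\mu\rho_\mu=0,\qquad\kappa_\mu^-=-\tfrac12E_{\mu j}\gamma^j\omega,
\]
and $\kappa^-_\mu$ is the part of $\kappa_\mu$ in $S_-$.
\end{lemma}

\begin{proof}
By (\ref{conn}),
\[
x^{1/2}\Psi_\mu=\tn_{X_\mu}\omega+\tilde\gamma(X_\mu)\pi+x\tn_{X_\mu}\pi .
\]
This is smooth up to $x=0$ and vanishes there by (\ref{tw}). So there is an expansion of the stated form, and it may be differentiated. Commuting $\hn_{\partial_x}$ with $\hn_{X_\mu}$ and using (\ref{W}), we find
\[
(x\partial_x+\tfrac12\gamma_3)\Psi_\mu=\cR(e_3,X_\mu)\psi_0
=\tfrac14x^{3/2}w_{3\mu cd}\gamma^c\gamma^d\omega+O(x^{5/2}).
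\]
The terms in $x^{1/2}$ give $\rho_\mu\in S_-$. The $S_-$ part of the terms in $x^{3/2}$ gives
\[
\kappa_\mu^-=\tfrac12w_{3\mu3j}\gamma^3\gamma^j\omega=-\tfrac12E_{\mu j}\gamma^j\omega .
\]
Next, commuting the two tangential derivatives,
\[
\hn_{X_1}\Psi_2-\hn_{X_2}\Psi_1=\hn_{[X_1,X_2]}\psi_0+\cR(X_1,X_2)\psi_0=O(x^{1/2}).
\]
By (\ref{conn}) the left side is $x^{-1/2}(\gamma_1\rho_2-\gamma_2\rho_1)+O(x^{1/2})$. Hence $\gamma_1\rho_2=\gamma_2\rho_1$, and multiplication by $\gamma_2\gamma_1$ gives $\gamma_2\rho_2=-\gamma_1\rho_1$.
\end{proof}

\noindent\emph{Hermiticity.}
On the closed surface $C_x=C\times\{x\}$, consider the one-form $\beta(X)=(\psi_0,\hn_X\psi_0)$. Since $\hn$ preserves the symplectic form,
\[
d\beta(X_1,X_2)=2(\Psi_1,\Psi_2)+\big(\psi_0,\cR(X_1,X_2)\psi_0\big).
\]
The first term is $O(x)$ by Lemma \ref{exp}. By (\ref{W}) and (\ref{biv}), the second tends uniformly to
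\[
\tfrac14w_{12cd}(\omega,\gamma^c\gamma^d\omega)=\tfrac12w_{123j}\xi^j=\pm\tfrac12B(u,\xi),
\]
with the sign fixed by the orientation. As $\oint_{C_x}d\beta=0$ for every $x$, we obtain (\ref{herm}).

\medskip\noindent\emph{The boundary term at infinity.}
We first arrange that $\Sigma$ coincides with $\Sigma_0$ near $C$. Take coordinates $(t,y)$ on $\scri$ with $C=\{t=0\}$ and $|dt|_h^2=-1$ on $C$, and extend them independently of $x$. The end of $\Sigma$ is a graph $t=xf(x,y)$ with $|f(0,y)|<1$. Choose $\eta>0$ with $(1+\eta)\max|f(0,\cdot)|<1$. For any $\delta>0$ there is a function $0\le\zeta(x)\le1$ which vanishes near $0$, equals $1$ for $x\ge\delta$, and has $|x\zeta'|\le\eta$. On $x\le\delta$ the graph $t=\zeta xf$ has conormal
\[
dt-(\zeta+x\zeta')f\,dx+O(\delta),
\]
which is time-like for small $\delta$. We replace $\Sigma$ by this \emph{straightened} hypersurface, which still spans $C$.

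The outward normal of $C_x$ is $-e_3$, so the outward flux of $U$ for $\psi_0$ is
\[
x^{-1}\oint_C\la\gamma_3\psi_0,\gamma_\mu\Psi_\mu\ra\,dS+O(x).
\]
To justify the error term, note that each term of the integrand, with its factor $x^{-1}$, is $O(x^{-1})$, while by (\ref{fg}) the frame, the unit normal and the area element have relative errors $O(x^2)$. The divergent term is absent because $\gamma_\mu\rho_\mu=0$. Using $E_{\mu\mu}=E_{00}$ and (\ref{xi}), the limit of the integrand is
\[
\la\omega,\gamma_\mu\kappa^-_\mu\ra=-\tfrac12E_{\mu j}\la\omega,\gamma_\mu\gamma^j\omega\ra
=-\tfrac12\big(E_{00}\xi^0+E_{0\mu}\xi^\mu\big).
\]
The flux at infinity is therefore $4\pi G\,Q_{\xi(\omega)}[C]$.

Also $|\hn\psi_0|^2=O(x^3)$ and $T(e_0,\xi(\psi_0))=O(x^3)$, while the volume element is comparable to $x^{-3}dx\,dS$. So all terms on the right of (\ref{wit}) are integrable. We extend $\psi_0$ to $\Sigma$ by cutting it off away from $C$.

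\medskip\noindent\emph{The inner boundary.}
On $\cH$ let $\ell=e_0+\varepsilon e_3$, and impose the condition of \cite{ghhp},
\begin{equation}\label{bc}
\gamma(\ell)\psi=0,\qquad\text{equivalently}\qquad\gamma_0\gamma_3\psi=\varepsilon\psi .
\end{equation}
The symmetric involution $\gamma_0\gamma_3$ commutes with $\gamma_\mu$ and anticommutes with $\gamma_0$ and $\gamma_3$. In particular (\ref{bc}) implies $\la\psi,\gamma_3\psi\ra=0$.

Differentiating (\ref{bc}) along $\cH$ gives $\gamma(\ell)\nabla_\mu\psi=-L_{\mu\nu}\gamma_\nu\psi$, where $L_{\mu\nu}=g(\nabla_\mu\ell,e_\nu)$ is symmetric with trace $\varepsilon\theta$. Thus $\gamma(\ell)\gamma_\mu\nabla_\mu\psi=\varepsilon\theta\psi$. The transpose of $\gamma(\ell)$ sends $\psi$ to $2\varepsilon\gamma_3\psi$. Taking the inner product with $\psi$, we find that the flux density out of $\Sigma$ is
\[
-U_3=\la\gamma_3\psi,\gamma_\mu\nabla_\mu\psi+\psi\ra=\tfrac12\theta|\psi|^2\le0 .
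\]

\medskip\noindent\emph{The Witten equation.}
If $K$ is the second fundamental form of $\Sigma$, then $\nabla_p=\nabla^\Sigma_p+\frac12K_{pq}\gamma_0\gamma_q$. Hence
\[
\hD=D+\tfrac32,\qquad D=\gamma_p\nabla^\Sigma_p-\tfrac12(\tr K)\gamma_0,
\]
and $D$ is formally skew-adjoint. Let $\mathcal D$ be the space of smooth compactly supported spinor fields satisfying (\ref{bc}). By the commutation properties just noted, (\ref{bc}) is a self-adjoint elliptic boundary condition, of chirality type, for $iD$. On a complete manifold with compact boundary, a formally self-adjoint Dirac-type operator with such a condition is essentially self-adjoint on the smooth compactly supported sections which satisfy it \cite{bb}. On taking real parts, it follows that $\hD\mathcal D$ is dense in $L^2$, and that $\|\hD\phi\|\ge\frac32\|\phi\|$ on $\mathcal D$.

We can therefore choose $\phi_n\in\mathcal D$ with $\hD\phi_n\to-\hD\psi_0$ in $L^2$, and then $\phi_n$ has an $L^2$ limit $\phi$. Each $\psi_n=\psi_0+\phi_n$ equals $\psi_0$ near $C$. Integration of (\ref{wit}) gives
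\begin{equation}\label{id}
4\pi G\,Q_{\xi(\omega)}[C]+\|\hD\psi_n\|^2
=\int_\Sigma\Big(|\hn\psi_n|^2+4\pi G\,T\big(e_0,\xi(\psi_n)\big)\Big)-\frac12\oint_\cH\theta|\psi_n|^2 .
\end{equation}
Every term on the right is non-negative, and $\|\hD\psi_n\|\to0$. This proves (\ref{main}).\qed

\section{The borderline case}

A footnote by Tod in \cite{k} asserts that a single twistor giving equality forces anti-de Sitter space. For the standard conformal boundary, rigidity theorems of this kind are proved in \cite{cmt,hz}. Chru\'sciel and Wutte \cite{cw} relate equality to Siklos waves, and leave open whether globally well-behaved examples exist in four dimensions. We show that for general $\scri$ two twistors suffice for rigidity, and that one does not. The curvature algebra in the next proof follows a familiar pattern; compare \cite{cmt} and, for a different quasi-local mass on finite surfaces, \cite{r2}.

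\begin{theorem}\label{rig}
Let $\Sigma$ span a spherical cut $C$, and assume the dominant energy condition. Then $A$ has rank $4$, $3$ or $0$.
\begin{itemize}
\item[(a)] Suppose the rank is less than $4$. Then $\cH$ is empty, and $B^i{}_j$ is nilpotent at every point of $C$. At each point of $\Sigma$ there is a null vector $\xi\neq0$ such that $T_{ab}$ is a multiple of $\xi_a\xi_b$ and $\cC_{abcd}\xi^d=0$.
\item[(b)] The rank is $0$ if and only if $\Sigma$, with its two fundamental forms, embeds in anti-de Sitter space.
\end{itemize}
\end{theorem}

\begin{proof}
We work on a straightened hypersurface. Pointwise conclusions then hold on the original one too, since $\delta$ is arbitrarily small.

Let $\omega\neq0$ lie in the kernel of $A$. By (\ref{id}), $\hn\psi_n\to0$ in $L^2$. So $\psi_n\to\psi=\psi_0+\phi$ in $H^1_{\rm loc}$, and $\psi$ is a smooth solution of $\hn\psi=0$ satisfying (\ref{bc}). Near $C$ we have $\hn_{\partial_x}\phi=0$, so $\phi=x^{-1/2}\phi_++x^{1/2}\phi_-$ with $\phi_\pm\in S_\pm$ parallel in $x$. Such a field is in $L^2$ only if it vanishes. Hence $\psi=\psi_0$ near $C$. Being parallel, $\psi$ has no zeros, and independent twistors in the kernel give pointwise independent spinors. Moreover
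\begin{equation}\label{int}
W_{pqcd}\gamma^c\gamma^d\psi=0 .
\end{equation}

\emph{Proof of (a).} On $\cH$ put $V_\mu=\la\psi,\gamma_\mu\psi\ra$. The equation $\hn_\mu\psi=0$ reads
\[
\nabla^\Sigma_\mu\psi=-\tfrac12\gamma_\mu\psi-\tfrac12\varepsilon K_{\mu3}\psi-\tfrac12K_{\mu\nu}\gamma_0\gamma_\nu\psi .
\]
The last term lies in the $-\varepsilon$ eigenspace of $\gamma_0\gamma_3$, so it is orthogonal to $\psi$, $\gamma_1\psi$ and $\gamma_2\psi$. Using also $\la\psi,\gamma_3\psi\ra=0$, we get
\[
\nabla^\cH_\mu|\psi|^2=-V_\mu-\varepsilon K_{\mu3}|\psi|^2,\qquad
\nabla^\cH_\mu V_\nu=-\delta_{\mu\nu}|\psi|^2-\varepsilon K_{\mu3}V_\nu .
\]
So $v=V/|\psi|^2$, which has length at most one, satisfies $\dv_\cH v=-2+|v|^2\le-1$. This is impossible on a closed surface, so $\cH$ is empty.

Let $\xi=\xi(\psi)$. By (\ref{wit}), $T(e_0,\xi)=0$, and the dominant energy condition gives $T_{ab}\xi^b=0$. For every time-like $Y$, the vector $T^a{}_bY^b$ is then causal or zero and orthogonal to $\xi$, hence a multiple of $\xi$. Thus $T_{ab}$ is a multiple of $\xi_a\xi_b$.

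It follows that $(W-\cC)(X,Y)$ is a bivector $Y'\wedge\xi$, with $Y'$ proportional to $g(\xi,X)Y-g(\xi,Y)X$. As $Y'\perp\xi$, this bivector annihilates $\psi$ by (\ref{xi}). So (\ref{int}) holds with $\cC$ in place of $W$. The anti-self-dual parts of the $e_p\wedge e_q$ span all anti-self-dual bivectors. The Weyl spinor therefore satisfies $\Psi_{ABCD}\psi^D=0$, which gives $\cC_{abcd}\xi^d=0$.

Since $\psi=\psi_0$ near $C$, the limit $x\to0$ gives $w_{abcd}\xi(\omega)^d=0$, and so $B_{ij}\xi(\omega)^j=0$. Where $\omega\neq0$, the symmetric operator $B$ preserves the flag $\mathbb{R}\xi\subset\xi^\perp\subset T\scri$, and it acts as zero on the first and last quotients. Being trace-free, it is nilpotent. By continuity the same holds at the zero of $\omega$.

\emph{Two twistors in the kernel.} Let $\psi,\chi$ be the corresponding parallel spinors. The element $\gamma_5=\gamma_0\gamma_1\gamma_2\gamma_3$ is a complex structure on the real spinors, for which bivectors act faithfully as $\mathfrak{sl}(2,\mathbb{C})$. Wherever $\psi$ and $\chi$ are independent over $\mathbb{C}$, (\ref{int}) gives $W_{pqcd}=0$.

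Suppose instead that $\chi=(a+b\gamma_5)\psi$ on an open subset of $\Sigma$. Real independence gives $b\ne0$. As $\gamma_5$ anticommutes with vectors,
\[
0=\hn_X\chi=\big(da(X)+db(X)\gamma_5\big)\psi+b\,\gamma(X)\gamma_5\psi,\qquad X\in T\Sigma .
\]
The injective map $X\mapsto\gamma(X)\gamma_5\psi$ would then send a three-dimensional space into a two-dimensional one. So $W_{pqcd}=0$ on a dense set, and hence on all of $\Sigma$.

Now $16\pi GT_{00}=W_{pqpq}=0$, so $T=0$ by the dominant energy condition. Then $W$ is trace-free, and its remaining components $W_{0p0q}$ vanish too. Thus $W=0$ along $\Sigma$, $w=0$ on $C$, and $A=0$. This excludes ranks $1$ and $2$.

\emph{Proof of (b).} If $A=0$, we have just seen that $W=0$ along the original $\Sigma$, which has no boundary. Its data satisfy the Gauss and Codazzi equations of anti-de Sitter space. So its universal cover immerses, with these data, in $(\mathbb{R}\times\mathbb{H}^3,\,-\cosh^2r\,dt^2+g_{\mathbb{H}^3})$. Projection to $\mathbb{H}^3$ is a local diffeomorphism which does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. The simply connected end $S^2\times(0,x_0)$ lifts to one end of the cover for each element of $\pi_1(\Sigma)$. Since $\mathbb{H}^3$ has only one end, $\Sigma$ is simply connected and is embedded as a graph.

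Conversely, an embedding gives $W_{pqcd}=0$ by the Gauss and Codazzi equations, and then $A=0$ as above.
\end{proof}

In particular, $A$ is positive definite if there is a horizon, or if the Cotton--York tensor has a non-zero eigenvalue at one point of $C$. Take for example $h=-dt^2+h_{S^2}$, where $h_{S^2}$ is independent of $t$ and has Gauss curvature $\mathcal K$. Then $B$ is a non-zero constant multiple of the symmetric product of $dt$ and $*d\mathcal K$, which is nilpotent only where $d\mathcal K=0$. So the spherical inequality of \cite{cw} is strict whenever $h_{S^2}$ is not round.

\begin{theorem}\label{ex}
Each of the ranks $4$, $3$ and $0$ occurs in vacuum. Rank $3$ occurs with $\Sigma=\mathbb{R}^3$, smoothly compactified to a closed ball.
\end{theorem}

\begin{proof}
Anti-de Sitter space has rank $0$. The exterior of a Schwarzschild--anti-de Sitter black hole has rank $4$ by Theorem \ref{rig}(a).

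For rank $3$, consider the Siklos metrics \cite{s}
\[
g=z^{-2}\big(dz^2+dy^2-ds\,dv+H(s,y,z)\,ds^2\big),\qquad z>0,
\]
which are vacuum when $H_{zz}+H_{yy}-2H_z/z=0$. Take the solution
\[
H=b(s)\int_0^\infty c(k)(1+kz)e^{-kz}\cos ky\,dk,
\]
where $b\in C_c^\infty(-1,1)$ and $0\le c\in C_c^\infty(0,\infty)$ are non-zero, and $b$ is small enough that $|H|\le\frac12$. Then $\Sigma=\{s+v=0\}$ is space-like. Integration by parts in $k$ shows that, on $z\ge0$, $H$ and all its derivatives decay faster than any power of $y^2+z^2$.

The metric $z^2g$ is smooth up to $z=0$. The closure of $\Sigma$ in the compactification of anti-de Sitter space has one further point $o$. It is the origin of the inverted coordinates
\[
(s,v,y,z)=\Delta^{-1}(s',v',y',z'),\qquad \Delta=y'^2+z'^2-s'v',
\]
and the original chart covers $\Delta>0$. Inversion is an isometry when $H=0$, so
\[
z'^2g=dz'^2+dy'^2-ds'dv'+\Delta^2H\,ds^2 .
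\]
On the support of $H$ we have $|s|\le1$. There, for $|v'|\le\frac12$,
\[
y^2+z^2=\frac{1+sv'}{\Delta}\ge\frac1{2\Delta}.
\]
Each derivative in the primed coordinates costs only finitely many powers of $\Delta^{-1}$. Hence $\Delta^2H\,ds^2$ vanishes to infinite order as $\Delta\to0$, and extends smoothly by zero to $\Delta\le0$ near $o$. A neighbourhood of the closed ball $\overline\Sigma$ is therefore an asymptotically locally anti-de Sitter vacuum space-time, and $\Sigma$ spans a spherical cut $C$.

In the original chart, the null vector $\partial_v$ is parallel for $h=dy^2-ds\,dv+H|_{z=0}\,ds^2$; we take it to be future-pointing. The map $\omega\mapsto\xi(\omega)$ is a double cover of the future null cone of $\scri$ and commutes with parallel transport. So on the plane $C\setminus\{o\}$ we have $\partial_v=\xi(\omega)$ for a parallel $\omega$, which solves (\ref{tw}) with $\pi=0$.

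The field $\partial_v$ is smooth in the primed coordinates, so $\omega$ is bounded near $o$ in a conformal scale regular there. A bounded solution of a smooth first-order linear elliptic system on a punctured disc solves it distributionally on the whole disc, and so is smooth. Thus $\omega\in\TR$.

Finally $E=-\frac14H_{zzz}|_{z=0}\,ds^2$ annihilates $\partial_v$, so $A(\omega,\omega)=0$. On the other hand,
\[
H_{zzz}(s,0,0)=2b(s)\int_0^\infty k^3c(k)\,dk
\]
is not identically zero, so $w\not\equiv0$ on $C$. By the proof of Theorem \ref{rig}, the kernel of $A$ cannot have dimension two or more. The rank is $3$.
\end{proof}

\section{The mass}

Kelly ends with a mass $m_D$, for which $m_D^4$ is a constant multiple of $\det A$, and $m_D=M$ for Schwarzschild--anti-de Sitter with mass parameter $M$. The determinant uses the volume form of twistor space, whose constancy over the cut comes from conformal flatness. We replace it by an integral normalisation. The idea of defining a rest mass by minimising over observers appears, for the standard boundary and with a different normalisation, in \cite{chwy}.

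Let $C$ be a sphere. A positive definite element $P$ of $\mathrm{Sym}^2\TR$ can be written $P=\sum_{n=1}^4\omega_n\otimes\omega_n$, where the $\omega_n$ form a basis. Put $\xi_P=\sum_n\xi(\omega_n)$, which depends only on $P$. At $y\in C$, the value $P(y)\in\mathrm{Sym}^2S_+$ is a positive definite $2\times2$ matrix, by Lemma \ref{dim}.

If $\omega,\omega'\in S_+$ make an angle $\vartheta$, then $-h(\xi(\omega),\xi(\omega'))=2|\omega|^2|\omega'|^2\sin^2\vartheta$. Hence
\[
N:=-h(u,\xi_P)=\tr P(y),\qquad|\xi_P|^2:=-h(\xi_P,\xi_P)=4\det P(y).
\]
So $\xi_P$ is time-like, and $Q_{\xi_P}[C]=\tr(AP)$ is an energy. Under the hypotheses of Theorem \ref{rig} it is strictly positive unless the data are anti-de Sitter. Define
\[
\alpha(P)=\frac1{4\pi}\oint_C\frac{N}{|\xi_P|^3}\,dS,\qquad
m(C)=\inf_{P>0}\ \alpha(P)^{1/2}\,Q_{\xi_P}[C].
\]
Both are independent of the conformal scale, and the quantity minimised is unchanged when $P$ is rescaled.

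\begin{theorem}\label{mass}
Under the hypotheses of Theorem \ref{rig}, $m(C)\ge0$, and $m(C)>0$ if and only if $A$ has rank $4$. If $\scri$ is the conformal boundary of anti-de Sitter space, then $m(C)=m_D$.
\end{theorem}

\begin{proof}
Non-negativity follows from Theorem \ref{pos}. If $A$ is positive definite, then $A(\omega,\omega)\ge c\max|\omega|^2$ on $\TR$ for some $c>0$, so $Q_{\xi_P}[C]\ge c\max N$. Since $|\xi_P|\le N$, we also have $4\pi\alpha(P)\ge\mathrm{Area}(C)(\max N)^{-2}$. Hence $m(C)>0$.

If instead $A(\omega_1,\omega_1)=0$ with $\omega_1\neq0$, complete $\omega_1$ to a basis and take
\[
P=\omega_1\otimes\omega_1+\tau^2\sum_{n=2}^4\omega_n\otimes\omega_n .
\]
As $\tau\to0$ we have $Q_{\xi_P}[C]=O(\tau^2)$. The matrix $P(y)$ is uniformly comparable to $\omega_1(y)\otimes\omega_1(y)+\tau^2\,\mathrm{Id}$, whose eigenvalues are $|\omega_1|^2+\tau^2$ and $\tau^2$. So $N|\xi_P|^{-3}$ is at most a constant times $\tau^{-3}|\omega_1|^{-1}$. The function $|\omega_1|^{-1}$ is integrable, because the only zero of $\omega_1$ is non-degenerate. Thus $\alpha(P)^{1/2}Q_{\xi_P}[C]=O(\tau^{1/2})$, and $m(C)=0$.

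Now let $h=-dt^2+d\vartheta^2+\sin^2\vartheta\,d\varphi^2$. The twistors of any cut are the restrictions of those of $\scri$. The space $\TR$ is symplectic, and $P\mapsto\xi_P$ is the isomorphism of $\mathrm{Sym}^2\TR=\mathfrak{sp}(4,\mathbb{R})$ with the conformal Killing fields. The field $\xi_P/|\xi_P|^3$ is divergence-free, so $\alpha(P)$ is independent of the cut and invariant under the conformal group.

Fix a symplectic basis, and the scale of the symplectic form, in which $\partial_t$ and $\partial_\varphi$ correspond to $\mathrm{diag}(1,1,1,1)$ and $\mathrm{diag}(1,1,-1,-1)$. By Williamson's normal form, every $P>0$ is symplectically conjugate to $\mathrm{diag}(a+b,a+b,a-b,a-b)$ with $a>|b|$. For this $P$ we have $\xi_P=a\partial_t+b\partial_\varphi$, and
\[
\alpha(P)=\frac12\int_0^\pi\frac{a\sin\vartheta\,d\vartheta}{(a^2-b^2\sin^2\vartheta)^{3/2}}=\frac1{a^2-b^2}=(\det P)^{-1/2}.
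\]
By the arithmetic--geometric mean inequality,
\[
m(C)=\inf_{P>0}\frac{\tr(AP)}{(\det P)^{1/4}}=4(\det A)^{1/4}.
\]
For Schwarzschild--anti-de Sitter, $A=\frac14M\,\mathrm{Id}$ and this equals $M$. So $m(C)=m_D$.
\end{proof}

\end{document}
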